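\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}
\usepackage{mathtools,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cInd}{c-Ind}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\injd}{id}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\into}{\rightarrowtail}
\newcommand*{\prto}{\twoheadrightarrow}
\newcommand*{\av}[1]{\langle#1\rangle}
\newcommand*{\N}{\mathbb N}
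\newcommand*{\Z}{\mathbb Z}
\newcommand*{\Buil}{\mathcal{BT}}
\newcommand*{\Kk}{\mathcal K}
\newcommand*{\Ee}{\mathcal E}
\newcommand*{\zero}[1]{{}^0\!#1}

\begin{document}
\title[Jacquet modules and relative homological dimensions]{Jacquet
  modules determine the relative projective and injective dimensions
  of representations of reductive $p$-adic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The projective and injective dimensions of a smooth representation
  of a reductive $p$-adic group over a $\Z[1/p]$-algebra can be read
  off from its Jacquet modules.  This holds for the usual dimensions
  and for those relative to the extensions that split over all
  subgroups that are compact modulo the centre.  In particular, we
  characterise the relatively projective and the relatively injective
  representations, and the cuspidal representations are exactly those
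  that are both.  The two relative dimensions are at most the largest
  corank of a parabolic subgroup with non-zero Jacquet module, with
  equality for admissible representations over Noetherian rings.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Throughout, $G$ is the group of rational points of a connected
reductive group over a non-Archimedean local field of residual
characteristic~$p$, and $R$ is a commutative $\Z[1/p]$-algebra.  All
representations are smooth and act on $R$-modules.  For a parabolic
subgroup $P=MN$, possibly equal to~$G$, we write $r_P$ and~$i_P$ for
the unnormalised Jacquet and induction functors.  The \emph{corank}
of~$P$ is $\dim A_M-\dim A_G$, where $A_M$ is the maximal split
central torus of~$M$.

Following Meyer~\cite{Meyer}, an extension is \emph{c-split} if it
splits over every compact subgroup, and \emph{cmc-split} if it splits
over every subgroup that is compact modulo the centre~$Z(G)$.  The
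main theorem of~\cite{Meyer} says that $V$ is \emph{cmc-projective}
and \emph{cmc-injective}, that is, projective and injective for
cmc-split extensions, provided $V$ is \emph{cuspidal}, that is,
$r_PV=0$ for all $P\neq G$.  We replace this sufficient condition by
necessary and sufficient ones.  Let $\zero{M}$ be the common kernel of
the unramified characters of~$M$, and let $M^1$ be the group of
elements of~$M$ with a positive power in $\zero{M}\,Z(G)$.

\begin{theorem}
  \label{the:criterion}
  A representation~$V$ of~$G$ is cmc-projective if and only if, for
  each proper parabolic subgroup $P=MN$, the Jacquet module $r_PV$ is
  a direct summand of a representation compactly induced from~$M^1$.
  It is cmc-injective if and only if each such $r_PV$ is a direct
  summand of a representation smoothly induced from~$M^1$.
\end{theorem}

This comes from a formula for the dimensions of an arbitrary
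representation.  Let $\Kk(M)$ be the set of open subgroups of~$M$ that
contain~$Z(M)$ and are compact modulo~$Z(M)$.  Choose one of three
classes of extensions: all of them, the c-split ones, or the cmc-split
ones.  For a closed subgroup $H\subseteq G$, let $\pd_H$ and~$\injd_H$
be the projective and injective dimensions of $H$-representations with
respect to this class.  Here ``cmc'' always refers to the centre
of~$G$, not to that of~$H$.

\begin{theorem}
  \label{the:formula}
  For each of the three classes and each representation~$V$ of~$G$,
  \[
  \pd_G V = \sup_{P=MN}\ \sup_{K\in\Kk(M)} \pd_K r_PV,\qquad
  \injd_G V = \sup_{P=MN}\ \sup_{K\in\Kk(M)} \injd_K r_PV.
  \]
\end{theorem}

The groups~$K$ are extensions of lattices by compact groups, so the
right-hand sides are elementary.  Let $d(V)$ be the largest corank of
a parabolic subgroup with $r_PV\neq0$, and put $d(0)=0$.  Meyer's
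theorem is the case $d(V)=0$ of the first statement below.

\begin{theorem}
  \label{the:corank}
  Take dimensions with respect to cmc-split extensions.
  \begin{enumerate}
  \item Every representation satisfies $\pd_G V\le d(V)$ and
    $\injd_G V\le d(V)$.
  \item If $R$ is Noetherian and $V$ is admissible, then
    $\pd_G V=\injd_G V=d(V)$.
  \item A representation is cuspidal if and only if it is both
    cmc-projective and cmc-injective.
  \end{enumerate}
\end{theorem}

For the usual dimensions, the formula reduces to commutative algebra.
Let $\Lambda_M\subseteq A_M$ be the lattice of the values of the
cocharacters of~$A_M$ at a fixed uniformiser.

\begin{theorem}
  \label{the:absolute}
  Take dimensions with respect to all extensions.  If $V$ has finite
  projective dimension over each compact open subgroup of~$G$, then
  \[
  \pd_G V=\max_{P=MN} \pd_{R[\Lambda_M]} r_PV.
  \]
  Otherwise $\pd_G V=\infty$.  If $R$ is Noetherian, the same holds
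  for injective dimensions.
\end{theorem}

We use two substantial results from the literature: the formula for
the depth projector of Bezrukavnikov, Kazhdan and
Varshavsky~\cite{BKV}, and second adjointness over~$\Z[1/p]$, proved
by Dat, Helm, Kurinczuk and Moss~\cite{DHKM}.  Section~\ref{sec:support}
uses the former to compare any representation with the spaces of
finitely supported and of all smooth sections over the building that
occur in~\cite{Meyer}.  Section~\ref{sec:ext} uses the latter to show
that the parabolic functors respect relative Ext groups.  The main new
step is in Section~\ref{sec:infinity}: the two spaces of sections are
linked by finitely many cmc-split extensions whose other terms are
parabolically induced.  Section~\ref{sec:formula} deduces
Theorem~\ref{the:formula}.  Section~\ref{sec:consequences} proves the
other theorems and compares them with earlier work.

\section{Support projections}
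\label{sec:support}

We write $\Buil$ for the set of polysimplices of the reduced
Bruhat--Tits building.  It has finitely many $G$-orbits, and the
stabilisers~$G_\sigma$ belong to~$\Kk(G)$.  By the Bruhat--Tits fixed
point theorem, each subgroup that is compact modulo~$Z(G)$ lies in
some~$G_\sigma$.  So an extension is cmc-split once it splits over all
$K\in\Kk(G)$.

Let $\av{U}$ denote averaging over a pro-$p$ group~$U$.  Let
$K\in\Kk(G)$.  A compact open subgroup has only finitely many
$K$-conjugates.  Hence the unit has a neighbourhood basis
$U_1\supseteq U_2\supseteq\dotsb$ of open normal pro-$p$ subgroups
of~$K$.  Put $q_1\defeq\av{U_1}$ and
$q_j\defeq\av{U_j}-\av{U_{j-1}}$ for $j\ge2$.  Every
representation~$Y$ of~$K$ has the natural $K$-invariant decomposition
\begin{equation}
  \label{eq:pieces}
  Y=\bigoplus_{j\ge1} q_jY,\qquad q_jY\subseteq Y^{U_j}.
\end{equation}
The same works for a closed subgroup $H\subseteq K$, using the groups
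$H\cap U_j$.

For $n\in\N$ and $\sigma\in\Buil$, let $U^n_\sigma\subseteq G_\sigma$
be the Moy--Prasad group $G_{\sigma,n+}$.  These are open pro-$p$
groups with $U^n_{g\sigma}=gU^n_\sigma g^{-1}$, and they decrease to a
neighbourhood basis of the unit as $n\to\infty$.  The finite convex
subcomplexes $\Sigma\subseteq\Buil$ form a directed set with
union~$\Buil$.  As in Meyer--Solleveld~\cite{MS}, put
\[
e^n_\sigma\defeq\av{U^n_\sigma},\qquad
u^n_\Sigma\defeq\sum_{\sigma\in\Sigma}(-1)^{\dim\sigma}e^n_\sigma .
\]

\begin{theorem}[{\cite[Theorem 1.6 and \S1.7]{BKV}}]
  \label{the:BKV}
  For each~$n$ and each open pro-$p$ subgroup $U\subseteq G$, the
  element $u^n_\Sigma\av{U}$ of the Hecke algebra is independent
  of~$\Sigma$ for all sufficiently large~$\Sigma$.  If
  $\sigma\in\Sigma$, then $u^n_\Sigma e^n_\sigma=e^n_\sigma$.
\end{theorem}

This is stated in~\cite{BKV} for complex coefficients.  It consists of
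identities between $\Z[1/p]$-valued measures, so it holds over~$R$.

Thus $z_nw\defeq\lim_\Sigma u^n_\Sigma w$ defines a $G$-equivariant
endomorphism of any representation~$W$.  It is idempotent with image
$\sum_\sigma e^n_\sigma W$.  We say that $W$ has \emph{level~$n$} if
$z_n$ is the identity on~$W$.  The following depth decomposition is
known; compare \cite[Appendix]{Dat} and \cite[Section 4.1]{Meyer}.

\begin{lemma}
  \label{lem:level}
  Any representation~$W$ is both the direct sum and the product, in
  the smooth category, of subrepresentations $W_n$ of level~$n$,
  $n\in\N$.
\end{lemma}

\begin{proof}
  The idempotents~$z_n$ commute because they are equivariant, and
  their images increase to~$W$.  So $W$ is the direct sum of the
  spaces $W_n\defeq(z_n-z_{n-1})W$, where $z_{-1}\defeq0$.  The smooth
  product consists of the smooth vectors $(w_n)$ in the Cartesian
  product.  Such a vector is fixed by some~$U^m_\sigma$, and then
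  $w_n=z_mw_n=0$ for $n>m$.
\end{proof}

Let $G$ act on $\prod_{\sigma\in\Buil}e^n_\sigma W$ by
$(g\psi)(\sigma)\defeq g\cdot\psi(g^{-1}\sigma)$.  Let $I^n(W)$ be the
subspace of smooth vectors and $F^n(W)$ the subspace of finitely
supported ones.  Then
\begin{equation}
  \label{eq:FI}
  F^n(W)\cong\bigoplus_{\sigma\in G\backslash\Buil}
  \cInd_{G_\sigma}^G e^n_\sigma W,\qquad
  I^n(W)\cong\bigoplus_{\sigma\in G\backslash\Buil}
  \Ind_{G_\sigma}^G e^n_\sigma W .
\end{equation}
Define equivariant maps $\pi\colon F^n(W)\to W$ and
$\iota\colon W\to I^n(W)$ by $\pi(\psi)\defeq\sum_\sigma\psi(\sigma)$
and $\iota(w)(\sigma)\defeq e^n_\sigma w$.

\begin{lemma}
  \label{lem:cover}
  If $W$ has level~$n$, then $\pi$ is a cmc-split surjection and
  $\iota$ is a cmc-split injection.
\end{lemma}

\begin{proof}
  Let $K\in\Kk(G)$.  A finite subset of~$\Buil$ lies in a
  $K$-invariant finite convex subcomplex: enclose its $K$-orbit in a
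  finite convex subcomplex and intersect the $K$-translates of the
  latter.  By Theorem~\ref{the:BKV}, there are therefore
  $K$-invariant~$\Sigma_j$ with $u^n_{\Sigma_j}w=w$ for all
  $w\in W^{U_j}$.  Now use~\eqref{eq:pieces}.  Send $w\in q_jW$ to the
  function equal to $(-1)^{\dim\sigma}e^n_\sigma w$ for
  $\sigma\in\Sigma_j$ and to zero elsewhere.  This gives a
  $K$-equivariant section of~$\pi$.  Send $\psi\in q_jI^n(W)$ to
  $\sum_{\sigma\in\Sigma_j}(-1)^{\dim\sigma}\psi(\sigma)$.  This gives
  a $K$-equivariant retraction of~$\iota$.
\end{proof}

\section{Relative Ext groups and parabolic functors}
\label{sec:ext}

The following definition covers our three classes of extensions and
passes to Levi subgroups.

\begin{definition}
  \label{def:class}
  Fix a closed subgroup $Z\subseteq Z(G)$, and let $H\subseteq G$ be a
  closed subgroup containing~$Z$.  An extension of $H$-representations
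  is \emph{$Z$-split} if it splits over each subgroup~$L$ with
  $Z\subseteq L\subseteq H$ and $L/Z$ compact.  Let $\Ee$ be either
  the class of $Z$-split extensions, or the class of all extensions,
  in which case we put $Z=\{1\}$.
\end{definition}

It suffices to test open subgroups~$L$ of~$H$.  The choices $Z=\{1\}$
and $Z=Z(G)$ give the c-split and cmc-split extensions.  In every
case, $\Ee$ contains the cmc-split extensions of $G$-representations.

There are enough $\Ee$-projective and $\Ee$-injective
$H$-representations.  For the class of all extensions, this is
standard.  For $Z$-split extensions, use the canonical maps
$\bigoplus_L\cInd_L^HV\to V$ and $V\to\prod_L\Ind_L^HV$, where $L$
runs through the open subgroups as above.  We write $\Ext^k_H$ for the
resulting Ext groups.  They have long exact sequences for
$\Ee$-extensions in both variables.  They turn direct sums in the
first variable and smooth products in the second into products.  The
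dimension $\pd_HV$ is the least $m\ge0$ with $\Ext^k_H(V,-)=0$ for all
$k>m$, or~$\infty$ if there is none; $\injd_HV$ is defined dually.

\subsection{Lifting vectors from Jacquet modules}

Let $P=MN$ be a parabolic subgroup and $\bar P=M\bar N$ its opposite.
We write $[v]$ for the image of $v\in V$ in~$r_PV$, and we let $P$ act
on $r_PV$ through~$M$.  The functor~$r_P$ is left adjoint to~$i_P$,
with unit
\[
\eta_V\colon V\to i_Pr_PV,\qquad \eta_V(v)(g)=[gv].
\]
Here $i_PY$ consists of the smooth functions $f\colon G\to Y$ with
$f(xg)=xf(g)$ for $x\in P$, and $G$ acts by right translation.

\begin{theorem}[{\cite[Corollary 1.3]{DHKM}}]
  \label{the:second}
  The functor $\delta_P\,r_{\bar P}$ is right adjoint to~$i_P$, where
  $\delta_P$ is the modulus character of~$P$.
\end{theorem}

In particular, Jacquet functors commute with smooth products.  This
yields the following weak form of Bernstein's stabilisation theorem.

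\begin{lemma}
  \label{lem:lift}
  Let $V$ be a representation of~$G$, let $K\in\Kk(G)$, and let $U$ be
  an open normal pro-$p$ subgroup of~$K$.  There are an open subgroup
  $U'\subseteq U$, normal in~$K$, and a $P\cap K$-equivariant linear
  map
  \[
  \lambda\colon (r_PV)^{P\cap U}\to V^{U'}
  \qquad\text{with}\quad [\lambda(b)]=b .
  \]
  Consequently, $V\to r_PV$ has a $P\cap K$-equivariant section.
\end{lemma}

\begin{proof}
  Choose the basis $(U_i)$ of Section~\ref{sec:support} inside~$U$.
  Write $N$ as an increasing union of compact open subgroups~$N_j$
  normalised by $P\cap K$.  This is possible because $P\cap K$ acts
  on~$N$ through a compact group and each compact subset of~$N$ lies
  in a compact open subgroup.

  First, $(r_PV)^{P\cap U}$ lies in the image of $V^{U_i}$ for
  some~$i$.  Otherwise, choose $b_i\in(r_PV)^{P\cap U}$ outside this
  image for each~$i$.  Then $(b_i)$ is a smooth vector of the
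  $M$-representation $\prod_i r_PV$, so it comes from a smooth vector
  $(v_i)\in\prod_iV$.  This vector is fixed by some~$U_i$, which
  contradicts $b_i=[v_i]$.  Fix~$i$ as claimed.

  Secondly, there is~$j$ such that $\av{N_j}v=0$ for all
  $v\in V^{U_i}$ with $[v]=0$.  Otherwise, choose a
  counterexample~$v_j$ for each~$j$.  The smooth vector $(v_j)$ has
  zero image in $r_P\prod_jV=\prod_jr_PV$.  Hence it is killed by
  some~$\av{N_j}$, a contradiction.

  Now put $\lambda(b)\defeq\av{N_j}v$ for any $v\in V^{U_i}$ with
  $[v]=b$.  This is well defined, satisfies $[\lambda(b)]=b$, and is
  $P\cap K$-equivariant.  Its values are fixed by the intersection of
  the finitely many $N_j$-conjugates of~$U_i$, which contains a
  suitable~$U'$.  The last assertion follows by
  applying~\eqref{eq:pieces} to $r_PV$ and the group $P\cap K$.
\end{proof}

\begin{proposition}
  \label{pro:adjoint}
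  Let $K$ be an open subgroup of~$H$ that contains~$Z$.  There are
  natural isomorphisms
  \begin{align*}
    \Ext^k_H(\cInd_K^HY,V)&\cong\Ext^k_K(Y,V),&
    \Ext^k_H(V,\Ind_K^HY)&\cong\Ext^k_K(V,Y),\\
    \Ext^k_G(i_PY,V)&\cong\Ext^k_M(Y,\delta_Pr_{\bar P}V),&
    \Ext^k_G(V,i_PY)&\cong\Ext^k_M(r_PV,Y).
  \end{align*}
  Hence $\pd_KV\le\pd_HV$ and $\pd_Mr_PV\le\pd_GV$, and likewise for
  injective dimensions.
\end{proposition}

\begin{proof}
  If both functors of an adjoint pair preserve $\Ee$-extensions, then
  the left adjoint preserves $\Ee$-projective resolutions, and the
  adjunction extends to Ext groups.  All our functors are exact, so we
  only have to check that they preserve $Z$-split extensions.  This is
  clear for restriction and for twisting by a character.

  For the induction functors, restrict to an open subgroup
  $L\supseteq Z$ with $L/Z$ compact.  By the Mackey decomposition,
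  $\cInd_K^HY$ and $\Ind_K^HY$ become the direct sum and the smooth
  product of representations that depend functorially on the
  restrictions of~$Y$ to the groups $K\cap hLh^{-1}$.  Similarly,
  $i_PY$ becomes a finite sum of representations that depend
  functorially on the restrictions of~$Y$ to the images of the groups
  $P\cap gLg^{-1}$ in~$M$.  All these groups contain~$Z$ and are
  compact modulo~$Z$, so the splittings carry over.

  Finally, let $W\prto W''$ be a $Z$-split surjection of
  $G$-representations, and let $Z\subseteq L\subseteq M$ with $L/Z$
  compact.  There is an $L$-equivariant section $t\colon W''\to W$.
  Since $L$ lies in a member of~$\Kk(G)$, Lemma~\ref{lem:lift} gives
  an $L$-equivariant section $\lambda\colon r_PW''\to W''$.  Then
  $b\mapsto[t\lambda(b)]$ is an $L$-equivariant section of
  $r_PW\to r_PW''$.
\end{proof}

\subsection{A preliminary bound}

The classical argument for finite global dimension gives a rough
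estimate, which we need only in order to have a top degree.

\begin{lemma}
  \label{lem:finite}
  If $\Ext^k_K(V,W)=0$ for all $k>m$ and all $K\in\Kk(G)$, then
  $\Ext^k_G(V,W)=0$ for all $k>m+\dim\Buil$.
\end{lemma}

\begin{proof}
  Let $\mathcal C_\bullet\to\Z$ be the augmented chain complex of the
  barycentric subdivision of the building.  The stabiliser of a
  simplex of this subdivision belongs to~$\Kk(G)$ and fixes the
  simplex pointwise.  So $\mathcal C_j\otimes V$ is a finite sum of
  representations $\cInd_K^GV$ with $K\in\Kk(G)$, and
  $\Ext^k_G(\mathcal C_j\otimes V,W)=0$ for $k>m$.

  Each $K\in\Kk(G)$ fixes a vertex of the subdivision, and contraction
  along geodesics to this vertex is $K$-equivariant.  By equivariant
  cellular approximation \cite[II.2]{tomDieck}, applied to~$K$ as a
  discrete group, the augmented complex is contractible over~$\Z[K]$.
  Thus the resolution $\mathcal C_\bullet\otimes V\to V$ of length
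  $\dim\Buil$ is spliced from cmc-split extensions.  Dimension
  shifting finishes the proof.
\end{proof}

\section{Sections near infinity in the building}
\label{sec:infinity}

Fix $n\in\N$ and a representation~$W$, and abbreviate $I\defeq I^n(W)$
and $F\defeq F^n(W)$.  We are going to pass from $I$ to~$F$ by
bounding supports in the direction of one simple root at a time.

Let $S\subseteq G$ be a maximal split torus and $\Delta$ a set of
simple roots for it.  Put
\[
S^+\defeq\{s\in S\mid |\alpha(s)|\ge1\text{ for all }\alpha\in\Delta\}.
\]
The centraliser of~$S$ is compact modulo~$S$.  So the Cartan
decomposition \cite[\S4.4]{BT} gives a compact set $C\subseteq G$ with
$G=CS^+C$.  Since $G\backslash\Buil$ is finite, there is a finite set
$\Xi\subseteq\Buil$ with $\Buil=CS^+\Xi$.  For $\alpha\in\Delta$ and
$t\ge1$, define
\[
D\defeq S^+\Xi,\qquad
D^\alpha_t\defeq\{s\sigma\mid s\in S^+,\ |\alpha(s)|\ge t,\
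\sigma\in\Xi\}.
\]
Let $J_\alpha\subseteq I$ be the $R$-submodule of those~$\psi$ that
vanish on $D^\alpha_t$ for some~$t$.  For $\Theta\subseteq\Delta$, let
\[
I_\Theta\defeq\{\psi\in I\mid g\psi\in J_\alpha
\text{ for all }g\in G,\ \alpha\in\Theta\}.
\]
This is a subrepresentation of~$I$.  It is stable under multiplication
by the characteristic function~$1_E$ of any set $E\subseteq\Buil$ that
is invariant under an open subgroup.

\begin{lemma}
  \label{lem:ends}
  We have $I_\emptyset=I$ and $I_\Delta=F$.
\end{lemma}

\begin{proof}
  The first equality is trivial.  The set of $s\in S$ that map an
  element of~$\Xi$ into a given finite set is compact modulo the
  centre, so each $|\alpha|$ is bounded on it.  Thus a finite set
  misses $D^\alpha_t$ for large~$t$, and $F\subseteq I_\Delta$.

  Conversely, let $\psi\in I_\Delta$.  The set $C^{-1}\psi$ is finite
  because $\psi$ is smooth.  So there is~$t$ such that all its
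  elements vanish on all~$D^\alpha_t$.  Then $\psi$ is supported in
  $C\cdot(D\setminus\bigcup_\alpha D^\alpha_t)$.  This set is finite
  because the conditions $1\le|\alpha(s)|<t$ for all
  $\alpha\in\Delta$ define a subset of~$S$ that is compact
  modulo~$A_G$.
\end{proof}

\subsection{Germs and cut-off functions}

Fix $\alpha\in\Delta$ and write $D_t\defeq D^\alpha_t$.  Let $P=MN$ be
the standard maximal parabolic subgroup whose Levi subgroup has the
simple roots $\Delta\setminus\{\alpha\}$.  Each root~$\beta$ in~$N$
satisfies $|\beta(s)|\ge|\alpha(s)|$ for $s\in S^+$.  The groups $N$
and~$\bar N$ are $S$-equivariantly isomorphic to their Lie algebras as
varieties; see \cite[\S21]{Borel}.  Fix such isomorphisms and maximum
norms with respect to bases of root vectors.  Then $s\in S^+$ acts
on~$\bar N$, and $s^{-1}$ acts on~$N$, by linear maps of norm at most
$|\alpha(s)|^{-1}$.

\begin{lemma}
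  \label{lem:trivial}
  If $u\in N$ and $\psi\in I$, then $u\psi-\psi\in J_\alpha$.
\end{lemma}

\begin{proof}
  If $s\in S^+$ and $|\alpha(s)|$ is large, then $s^{-1}us$ lies in
  the open subgroup $\bigcap_{\sigma\in\Xi}U^n_\sigma$.  So for
  large~$t$ we have $u\in U^n_\tau$ for all $\tau\in D_t$.  The
  group~$U^n_\tau$ fixes~$\tau$ and acts trivially on~$e^n_\tau W$.
  Thus $(u\psi)(\tau)=\psi(\tau)$.
\end{proof}

\begin{lemma}
  \label{lem:separate}
  If $C'\subseteq G$ is compact and disjoint from~$P$, then
  $C'D_t\cap D=\emptyset$ for large~$t$.
\end{lemma}

\begin{proof}
  Otherwise there are $g_j\in C'$, $s_j,s_j'\in S^+$ and
  $\sigma_j,\sigma_j'\in\Xi$ with $g_js_j\sigma_j=s'_j\sigma'_j$ and
  $|\alpha(s_j)|\to\infty$.  The elements
  $h_j\defeq(s_j')^{-1}g_js_j$ satisfy $h_j\sigma_j=\sigma'_j$, so
  they lie in a set that is compact modulo~$Z(G)$.  After passing to a
  subsequence, $g_j\to g\in C'$ and $h_j\to h$ in $G/Z(G)$.

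  Let $\xi_0$ be the base point of~$G/P$.  Identify $\bar N$ with the
  dense open subset $\bar N\xi_0\subseteq G/P$.  Since
  $g\xi_0\neq\xi_0$, there is a ball $O\subseteq\bar N\xi_0$
  around~$\xi_0$ with $g\xi_0\notin O$.  It is compact and open, and
  $S^+O\subseteq O$.  By density, there is $\xi\in\bar N\xi_0$ with
  $h\xi\in O$.  Then $g_js_j\xi=s'_jh_j\xi\in O$ for large~$j$.  But
  $s_j\xi\to\xi_0$, so $g_js_j\xi\to g\xi_0\notin O$.  This is a
  contradiction.
\end{proof}

\begin{lemma}
  \label{lem:cutoff}
  For each $L\in\Kk(G)$, there is an $L$-invariant set
  $E\subseteq\Buil$ with the following property.  If $g\in PL$, then
  $D_t\subseteq gE$ for large~$t$.  If $g\in G\setminus PL$, then
  $D_t\cap gE=\emptyset$ for large~$t$.
\end{lemma}

\begin{proof}
  The double coset $PL$ is open and closed.  So
  $C_1\defeq\{c\in C\mid c^{-1}\in PL\}$ and
  $C_2\defeq C\setminus C_1$ are compact.  Write $L=L_0Z(G)$ with a
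  compact set~$L_0$, and put $E\defeq LC_1D=L_0C_1D$.

  If $g\notin PL$, then the compact set
  $(gL_0C_1)^{-1}\subseteq PLg^{-1}$ misses~$P$.
  Lemma~\ref{lem:separate} gives $D_t\cap gE=\emptyset$ for large~$t$.
  If $g\in PL$, then $(gC_2)^{-1}$ misses~$P$, so
  $D_t\cap gC_2D=\emptyset$ for large~$t$.  Since
  $\Buil=gC_1D\cup gC_2D$, we get $D_t\subseteq gE$.
\end{proof}

\subsection{The gluing extension}

The inclusion $I_{\Theta\cup\{\alpha\}}\subseteq I_\Theta$ need not
split over~$R$, just as
$\bigoplus_\N\Z[1/p]\subseteq\prod_\N\Z[1/p]$ does not.  We therefore
avoid its cokernel and use an extension of Mayer--Vietoris type.

\begin{proposition}
  \label{pro:glue}
  Let $\Theta\subseteq\Delta$, $X\defeq I_\Theta$ and
  $X'\defeq I_{\Theta\cup\{\alpha\}}$.  There are an
  $M$-subrepresentation~$A$ of $B\defeq r_PX$ and a cmc-split
  extension
  \begin{equation}
    \label{eq:glue}
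    X'\into X\oplus i_PA\prto i_PB .
  \end{equation}
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:trivial}, the quotient map $X\to I/J_\alpha$
  induces an $R$-linear map $\gamma\colon B\to I/J_\alpha$.  Let
  \[
  A\defeq\{b\in B\mid\gamma(mb)=0\text{ for all }m\in M\}.
  \]
  A function $f\in i_PB$ lies in~$i_PA$ if and only if
  $\gamma(f(g))=0$ for all $g\in G$.  Hence $\eta_X^{-1}(i_PA)=X'$.
  Define the maps in~\eqref{eq:glue} by
  $\psi\mapsto(\psi,\eta_X\psi)$ and $(\psi,f)\mapsto\eta_X\psi-f$.
  The first is then a kernel of the second.

  Let $K\in\Kk(G)$.  It remains to find a $K$-equivariant linear map
  $\mu\colon i_PB\to X$ with
  \begin{equation}
    \label{eq:germ}
    \gamma\bigl([g\,\mu(f)]\bigr)=\gamma\bigl(f(g)\bigr)
    \qquad\text{for all }g\in G .
  \end{equation}
  Indeed, then $\eta_X\mu(f)-f\in i_PA$, and
  $f\mapsto(\mu(f),\eta_X\mu(f)-f)$ is a $K$-equivariant section of
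  the second map.

  Condition~\eqref{eq:germ} is linear in~$f$.  By~\eqref{eq:pieces},
  it suffices to define~$\mu$ on $(i_PB)^U$ for each open normal
  pro-$p$ subgroup~$U$ of~$K$.  This space is the direct sum, over the
  double cosets $PhK$, of the $K$-invariant subspaces of functions
  supported in~$PhK$.  Translation by~$h$ maps such a subspace to the
  $hUh^{-1}$-fixed functions supported in $P\cdot hKh^{-1}$, and
  \eqref{eq:germ} is preserved if $\mu$ is conjugated by~$h$.  As $K$
  and~$U$ are arbitrary, we need only treat the $U$-fixed
  functions~$f$ that are supported in~$PK$.

  For such~$f$ and $k\in K$, we have $f(k)\in B^{P\cap U}$.  Take $U'$
  and $\lambda\colon B^{P\cap U}\to X^{U'}$ from
  Lemma~\ref{lem:lift}.  The group $L\defeq(P\cap K)U'$ belongs
  to~$\Kk(G)$ and has finite index in~$K$.  Take~$E$ from
  Lemma~\ref{lem:cutoff} for this~$L$, and define
  \[
  \mu(f)\defeq\sum_{k\in L\backslash K}
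  k^{-1}\bigl(1_E\cdot\lambda(f(k))\bigr)\in X .
  \]
  If $l=xu\in L$ with $x\in P\cap K$ and $u\in U'$, then
  $f(lk)=xf(k)$, and so
  $\lambda(f(lk))=x\lambda(f(k))=l\lambda(f(k))$.  Since $E$ is
  $L$-invariant, each summand depends only on the coset~$Lk$.
  Reindexing the sum shows that $\mu$ is $K$-equivariant.

  We verify~\eqref{eq:germ}.  Lemma~\ref{lem:cutoff} implies that
  $\gamma([h(1_E\psi)])$ equals $\gamma([h\psi])$ for $h\in PL$ and
  vanishes for $h\notin PL$, for any $\psi\in X$.  Thus the summand
  for~$Lk$ contributes to $\gamma([g\mu(f)])$ only if $g\in PLk$.  The
  sets $PLk$ partition~$PK$ because $PL\cap K=L$.  If $g\notin PK$,
  both sides of~\eqref{eq:germ} vanish.  Otherwise $g=xuk$ with
  $x\in P$, $u\in U'$ and $k\in K$, and the only contribution is
  \[
  \gamma\bigl([xu\lambda(f(k))]\bigr)
  =\gamma\bigl(x[\lambda(f(k))]\bigr)
  =\gamma\bigl(xf(k)\bigr)=\gamma\bigl(f(g)\bigr).\qedhere
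  \]
\end{proof}

\section{The dimension formula}
\label{sec:formula}

Let $\Ee$ be any class as in Definition~\ref{def:class}.

\begin{theorem}
  \label{the:step}
  Let $V$ be a representation of~$G$ and $m\in\N$.  Then $\pd_GV\le m$
  if and only if $\pd_KV\le m$ for all $K\in\Kk(G)$ and
  $\pd_Mr_PV\le m$ for all maximal proper parabolic subgroups $P=MN$.
  The same holds for injective dimensions.
\end{theorem}

This implies the formulas in Theorem~\ref{the:formula} for all~$G$
and~$\Ee$, by induction on the semisimple split rank.  Indeed, the
induction hypothesis applies to~$M$ with the same subgroup
$Z\subseteq Z(M)$.  The parabolic subgroups of~$M$ are the groups
$Q\cap M$ for parabolic subgroups $Q\subseteq P$ of~$G$, and
$r_{Q\cap M}\circ r_P=r_Q$.  In rank zero, $G\in\Kk(G)$ and there are
no proper parabolic subgroups.

The conditions in Theorem~\ref{the:step} are necessary by
Proposition~\ref{pro:adjoint}.  We prove that they are sufficient in
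the next two subsections.

\subsection{Projective dimension}

Assume the conditions on projective dimensions, and let $k>m$.  Fix
$n$ and~$W$ as in Section~\ref{sec:infinity}.  We claim that
$\Ext^k_G(V,I_\Theta)=0$ for all $\Theta\subseteq\Delta$.

For $\Theta=\emptyset$, this follows from \eqref{eq:FI} and
Proposition~\ref{pro:adjoint}.  Suppose that it holds for
$X=I_\Theta$, and consider the extension~\eqref{eq:glue} for some
$\alpha\in\Delta$.  Since $\Ext^k_G(V,i_PA)\cong\Ext^k_M(r_PV,A)=0$,
the connecting map in the lower row of the commuting square
\[
\begin{array}{ccc}
  \Ext^{k-1}_G(i_Pr_PV,i_PB)&\longrightarrow&\Ext^k_G(i_Pr_PV,X')\\[2pt]
  \big\downarrow\,{\scriptstyle\eta_V^*}&&
  \big\downarrow\,{\scriptstyle\eta_V^*}\\[2pt]
  \Ext^{k-1}_G(V,i_PB)&\longrightarrow&\Ext^k_G(V,X')
\end{array}
\]
is surjective.  Proposition~\ref{pro:adjoint} identifies the left
vertical map with the map
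\[
\Ext^{k-1}_M(r_Pi_Pr_PV,B)\to\Ext^{k-1}_M(r_PV,B)
\]
induced by~$r_P(\eta_V)$.  It is surjective because the counit of the
adjunction is a left inverse of~$r_P(\eta_V)$.  The upper right corner
is isomorphic to $\Ext^k_M(r_PV,\delta_Pr_{\bar P}X')$, which
vanishes.  Hence $\Ext^k_G(V,X')=0$, and the claim follows by
induction.  By Lemma~\ref{lem:ends}, we have shown that
\[
\Ext^k_G(V,F^n(W))=0\qquad\text{for all }k>m,\ n\in\N\text{ and all }W.
\]

Lemma~\ref{lem:finite} shows that $k\defeq\pd_GV$ is finite.  Suppose
that $k>m$.  Since $\Ext^{k+1}_G(V,-)=0$, the functor $\Ext^k_G(V,-)$
maps $\Ee$-surjections to surjections.  By Lemma~\ref{lem:cover}, it
vanishes on all representations of level~$n$, for all~$n$.  It
commutes with products, so it vanishes identically by
Lemma~\ref{lem:level}.  This contradicts the definition of~$k$.

\subsection{Injective dimension}

Now assume the conditions on injective dimensions, and let $k>m$.
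This time we start from $\Ext^k_G(I_\Delta,V)=\Ext^k_G(F,V)=0$, which
follows from \eqref{eq:FI} and Proposition~\ref{pro:adjoint}.  The
extension~\eqref{eq:glue} gives an exact sequence
\[
\Ext^k_G(i_PB,V)\to\Ext^k_G(X\oplus i_PA,V)\to\Ext^k_G(X',V).
\]
The first term is isomorphic to $\Ext^k_M(B,\delta_Pr_{\bar P}V)$, so
it vanishes.  Thus $\Ext^k_G(X',V)=0$ implies $\Ext^k_G(X,V)=0$.
Descending induction on~$\Theta$ gives $\Ext^k_G(I^n(W),V)=0$ for all
$k>m$, all~$n$ and all~$W$.

Again $k\defeq\injd_GV$ is finite by Lemma~\ref{lem:finite}.  Suppose
that $k>m$.  The functor $\Ext^k_G(-,V)$ maps $\Ee$-injections to
surjections, so it vanishes on representations of level~$n$ by
Lemma~\ref{lem:cover}.  It turns direct sums into products, so it
vanishes identically by Lemma~\ref{lem:level}.  This contradiction
completes the proofs of Theorems \ref{the:step}
and~\ref{the:formula}.

\section{Consequences of the dimension formula}
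\label{sec:consequences}

We recall some facts from \cite[V.2.3--6]{Renard}.  The subgroup
$\zero{M}\subseteq M$ is open and normal and contains all compact
subgroups.  The group $Z(M)\cap\zero{M}$ is compact, and so is
$Z(M)/\Lambda_M$.  The quotient $M/\zero{M}$ is free Abelian, and
$\Lambda_M$ embeds into it with finite index.  It follows that
$K\cap\zero{M}$ is compact for $K\in\Kk(M)$.

\subsection{Cmc-split extensions}
\label{sec:cmc}

Let $\Ee$ be the class of $Z(G)$-split extensions.  Let $P=MN$ have
corank~$d$.  The group $M/M^1$ is the quotient of $M/\zero{M}\,Z(G)$
by its torsion subgroup, so $M/M^1\cong\Z^d$.  Every subgroup of~$M$
that is compact modulo~$Z(G)$ lies in~$M^1$.

For $K\in\Kk(M)$, put $K^1\defeq K\cap M^1$ and $\Gamma\defeq K/K^1$.
Then $\Gamma\cong\Z^d$ because $K\supseteq Z(M)$.  The group~$K^1$
contains $(K\cap\zero{M})Z(G)$ with finite index, so it is compact
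modulo~$Z(G)$.  Hence an extension of $K$-representations belongs
to~$\Ee$ if and only if it splits over~$K^1$.  Tensoring a
$K$-representation~$Y$ with the Koszul resolution of~$\Z$
over~$\Z[\Gamma]$ gives a $K^1$-split resolution of~$Y$ by sums of
copies of $\cInd_{K^1}^KY$.  These are $\Ee$-projective, so
\begin{equation}
  \label{eq:koszul}
  \Ext^k_K(Y,Y')\cong H^k\bigl(\Gamma,\Hom_{K^1}(Y,Y')\bigr).
\end{equation}
This vanishes for $k>d$.  For $k=d$, it is the module of
$\Gamma$-coinvariants of $\Hom_{K^1}(Y,Y')$.

\begin{proof}[Proof of Theorem~\textup{\ref{the:criterion}}]
  If $V$ is cmc-projective, then $r_PV$ is $\Ee$-projective by
  Proposition~\ref{pro:adjoint}.  The canonical surjection
  $\cInd_{M^1}^Mr_PV\to r_PV$ splits over~$M^1$.  So it belongs
  to~$\Ee$, and therefore it splits over~$M$.

  Conversely, a representation compactly induced from~$M^1$ restricts
  on $K\in\Kk(M)$ to a finite sum of representations compactly induced
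  from~$K^1$.  These are $\Ee$-projective.  So the condition in the
  theorem gives $\pd_Kr_PV=0$ for $P\neq G$.  For $P=G$, this holds
  automatically by~\eqref{eq:koszul}.  Theorem~\ref{the:formula} gives
  $\pd_GV=0$.  The injective case is proved in the same way, using the
  canonical injection $r_PV\to\Ind_{M^1}^Mr_PV$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:corank}}]
  Statement~(1) follows from Theorem~\ref{the:formula}
  and~\eqref{eq:koszul}.

  For~(2), we may assume $V\neq0$.  Choose~$P$ of corank $d=d(V)$ with
  $r_PV\neq0$, and let $K\in\Kk(M)$.  Choose an open normal pro-$p$
  subgroup~$U$ of~$K$ such that $Y\defeq(r_PV)^U$ is non-zero.  This
  is a $K$-invariant direct summand of~$r_PV$.  By
  Lemma~\ref{lem:lift}, it lies in the image of~$V^{U'}$ for some open
  subgroup $U'\subseteq G$.  Hence $Y$ and $T\defeq\End_{K^1}(Y)$ are
  finitely generated $R$-modules.  Suppose that $T$ has no non-zero
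  $\Gamma$-coinvariants.  Then Nakayama's Lemma gives an element~$x$
  of the augmentation ideal of~$R[\Gamma]$ with $(1-x)T=0$.  This is
  absurd because the identity map of~$Y$ is a non-zero
  $\Gamma$-invariant element of~$T$.  Thus $\Ext^d_K(Y,Y)\neq0$, and
  both dimensions of~$V$ are at least~$d$.

  One direction of~(3) is contained in~(1).  For the other, let $V$ be
  cmc-projective and cmc-injective, and let $P\neq G$.  Choose
  $a\in Z(M)\setminus M^1$ and a homomorphism
  $\varphi\colon M/M^1\to\Z$ with $\varphi(a)>0$.  Define the width of
  a non-zero $f\in\cInd_{M^1}^MY$ as the difference between the
  maximum and the minimum of~$\varphi$ on its support.  Applying $a-1$
  increases the width by~$\varphi(a)$.  So the intersection of the
  images of the operators $(a-1)^j$, $j\in\N$, on $\cInd_{M^1}^MY$ is
  zero.

  In contrast, $a-1$ is surjective on any $\Ind_{M^1}^MY$.  To see
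  this, write $M=\bigsqcup_{j\in\Z}\Omega a^j$ with $\Omega$ a union
  of $M^1$-cosets.  Given~$f$, solve $f'(ma)-f'(m)=f(m)$ recursively,
  starting from $f'=0$ on~$\Omega$.  The solution is fixed by every
  compact open subgroup that fixes~$f$.

  Both properties pass to direct summands, so $r_PV$ has both by
  Theorem~\ref{the:criterion}.  Hence $r_PV=0$.
\end{proof}

Admissibility cannot be dropped in~(2).  For $R\neq0$ and
$K\in\Kk(G)$, the representation $\cInd_K^GR$ is cmc-projective.  Yet
none of its Jacquet modules vanishes, because it has the trivial
representation as a quotient.

\subsection{All extensions}

Now let $\Ee$ be the class of all extensions.

\begin{lemma}
  \label{lem:lattice}
  Let $K\in\Kk(M)$, and let $Y$ be a representation of~$K$.  If
  $\pd_KY<\infty$, then $\pd_KY=\pd_{R[\Lambda_M]}Y$.  If $R$ is
  Noetherian, the same holds for injective dimensions.
\end{lemma}

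\begin{proof}
  Let $U\subseteq K$ be an open pro-$p$ subgroup.  Then
  $K'\defeq\Lambda_M\times U$ is open and of finite index in~$K$, and
  $\pd_{K'}Y\le\pd_KY\eqqcolon k$.  Any $K$-representation~$Y'$ is a
  quotient of $\cInd_{K'}^KY'=\Ind_{K'}^KY'$, and $\Ext^k_K(Y,-)$ is
  right exact.  So $\Ext^k_{K'}(Y,Y')$ surjects onto
  $\Ext^k_K(Y,Y')$, and $\pd_{K'}Y=k$.  Dually, finite $\injd_KY$
  equals $\injd_{K'}Y$.

  By~\eqref{eq:pieces}, the category of representations of~$K'$ is the
  product of the module categories of the rings
  $q_jR[\Lambda_M\times U/U_j]$.  The order of $U/U_j$ is invertible
  in~$R$.  By averaging, a module over such a ring has the same
  projective and injective dimensions as its restriction
  to~$R[\Lambda_M]$.  Thus the dimensions of~$Y$ over~$K'$ are the
  suprema of those of the $R[\Lambda_M]$-modules~$q_jY$.  The
  projective dimension of a direct sum is the supremum of those of its
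  summands.  Over the Noetherian ring $R[\Lambda_M]$, this is also
  true for injective dimensions.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:absolute}}]
  If $\pd_GV$ is finite, then so is the dimension over each compact
  open subgroup, by Proposition~\ref{pro:adjoint}.  Conversely, assume
  the latter.  For $\sigma\in\Buil$, the group $G_\sigma\cap\zero{G}$
  is compact and open, and the quotient of~$G_\sigma$ by it is a
  lattice.  The Koszul resolution for this lattice shows that
  $\pd_{G_\sigma}V<\infty$.  Each $K\in\Kk(G)$ lies in
  some~$G_\sigma$, and $G\backslash\Buil$ is finite.  So $\pd_KV$ is
  bounded independently of~$K$, and $\pd_GV<\infty$ by
  Lemma~\ref{lem:finite}.  All terms in the formula of
  Theorem~\ref{the:formula} are therefore finite, and
  Lemma~\ref{lem:lattice} evaluates them.  The argument for injective
  dimensions is the same.
\end{proof}

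If $R$ is a field whose characteristic does not divide the pro-order
of~$G$, then all extensions split over compact subgroups.  In this
case, any representation~$V$ is projective, or injective, if and only
if each $r_PV$ is so as a module over the Laurent polynomial
ring~$R[\Lambda_M]$.

\begin{remark}
  The closest earlier result for general coefficients is Meyer's
  theorem~\cite{Meyer}.  Its proof is more elementary than ours, since
  it does not use second adjointness.  It was preceded by results of
  Vign\'eras~\cite{Vigneras} on irreducible cuspidal representations,
  and by the study of projectivity and injectivity of complex
  supercuspidal representations by Adler and Roche~\cite{AR}.
  Trias~\cite[Section 1]{Trias} considers admissible modular
  representations that are projective and injective in the usual
  sense.

  For complex representations, the vanishing of Ext above the split
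  rank attached to the cuspidal support is known; see Schneider and
  Stuhler~\cite[III.3]{SS} and Prasad~\cite[Section 2]{Prasad}.
  Bernstein blocks are Cohen--Macaulay over their centres
  \cite[Section 3.1]{BBK}, and Chan and Savin~\cite{CS} test
  projectivity of finitely generated modules over an affine Hecke
  algebra on its commutative Bernstein subalgebra.  So the complex
  cases of Theorems \ref{the:corank} and~\ref{the:absolute} are known
  or close to known results.  Those arguments rest on the Bernstein
  decomposition and on finite global dimension, which are not
  available for general~$R$.  Our theorems hold in all characteristics
  other than~$p$ and over rings such as~$\Z[1/p]$, and Theorems
  \ref{the:criterion} and~\ref{the:formula} impose no finiteness
  condition on~$R$ or~$V$.

  The idea of describing behaviour at infinity by parabolically
  induced representations is due to Schneider and
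  Stuhler~\cite[Chapter IV]{SS} and
  Bezrukavnikov~\cite{Bezrukavnikov}, who compactify the building.  It
  is developed for the wonderful compactification in \cite{BK, BBK}.
  Proposition~\ref{pro:glue} is inspired by these constructions.  What
  it adds is an extension, defined over any~$R$, that splits over
  every subgroup that is compact modulo the centre.
\end{remark}

\end{document}
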